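\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ov}{\overline}
\newcommand{\phz}{\varphi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\title{Artin-Verdier duality and infinite class field towers at prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

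\begin{document}

\begin{abstract}
We prove that an imaginary quadratic field has an infinite 2-class field tower if its class group has 2-rank 4 and 4-rank at least 2.
This settles Martinet's question in 4-rank 2, where one family of discriminants had been left open.
We also lower the Golod-Shafarevich bound for real quadratic fields from 6 to 5 when at most two of the prime discriminants are negative.
Both results come from a cubic term in the Golod-Shafarevich inequality, supplied by Artin-Verdier duality on Zink's completed \'etale site.
\end{abstract}

\maketitle

\section{Introduction}
Class field towers measure how far a number field is from having an extension with unique factorization.
Since the work of Golod and Shafarevich \cite{GS}, infinite towers have also been the main source of large fields with small root discriminant \cite{Martinet}.
Such towers are usually produced by comparing the number of generators of a Galois group with the number of its relations.

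Let $k$ be a number field and let $k^\infty$ be its maximal 2-extension unramified at all places, including the real ones.
The 2-class field tower of $k$ is \emph{infinite} if $G_k=\Gal(k^\infty/k)$ is infinite, or equivalently if no finite extension of $k$ has odd class number.
Write $d_k$ for the 2-rank of the class group and $u_k$ for the number of Archimedean places.
The basic criterion, in the form due to Gasch\"utz and Vinberg, is the following.

\begin{theorem}[\cite{GS,Vinberg}]\label{classical}
If $d_k^2\ge 4(d_k+u_k)$, then $G_k$ is infinite.
In particular, it suffices that $d_k\ge 5$, $6$, $7$ when $u_k=1$, $2$, $4$, respectively.
\end{theorem}

Martinet \cite{Martinet} asked whether $d_K=4$ is enough for an imaginary quadratic field $K$.
The answer is yes if the 4-rank of the class group is 4, by Koch \cite{Koch69}, or 3, by Hajir \cite{Hajir}.
It is also yes if only one of the prime discriminants of $K$ is negative, by Mouhib \cite{Mouhib}.
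Benjamin \cite{Ben01,Ben02} and Sueyoshi \cite{Sueyoshi} treated many further R\'edei matrices.
In 4-rank 2 this left one family, for which Benjamin \cite{Ben15} and Wang \cite{Wang} obtained partial results under additional hypotheses.
On the other side, the computations of Boston and Wang \cite{BW} strongly suggest that $\bQ(\sqrt{-5460})$, whose 4-rank is 0, has a finite tower.
We settle the case of 4-rank 2 completely.

\begin{theorem}[Martinet's question in 4-rank 2]\label{mainthm}
Let $K$ be an imaginary quadratic field whose class group has a subgroup isomorphic to $(\bZ/4)^2\times(\bZ/2)^2$.
Then the 2-class field tower of $K$ is infinite.
\end{theorem}

For real quadratic fields the first rank not covered by Theorem \ref{classical} is 5.
The earlier results that we know in this rank impose conditions on the 4-rank or on Legendre symbols \cite{Maire98,Lemmermeyer,Gerth}.
The next theorem needs no such condition.

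\begin{theorem}\label{realthm}
Let $K$ be a real quadratic field whose discriminant has at most two negative prime discriminants among its factors.
If $d_K\ge 5$, then the 2-class field tower of $K$ is infinite.
In particular, this holds when $d_K\ge5$ and the discriminant is a sum of two squares.
\end{theorem}

We do not decide the general imaginary case of 4-rank at most 1, nor the real case with four or six negative prime discriminants.

The difficulty in both theorems is that the known inequalities fail by a small margin.
In each case we arrive at a field for which one relation of the tower group has depth at least 3.
The resulting Golod-Shafarevich polynomials are
\[
1-5t+6t^2+t^3\qquad\text{and}\qquad 1-6t+9t^2+t^3 .
\]
Both are positive on $(0,1)$, but both acquire a root there if $t^3$ is subtracted.
This term should come from an identity among the relations, given by the fundamental class of $\Spec\calO_k$.
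When $k$ has real embeddings, however, the \'etale site has infinite mod 2 cohomological dimension and does not provide such a class directly.

We remove this obstacle with the device that Cho \cite{Cho} used to prove K-theoretic Tate-Poitou duality at prime 2.
It is the completed \'etale site of Zink \cite{Zink}, in which the real places are adjoined as geometric points.
Its mod 2 cohomology ends in degree 3 and gives a trace $\tr\colon H^3(G_k;\bF_2)\to\bF_2$.
The \emph{radical} of a linear form $\lambda$ on $H^3(G;\bF_2)$ is the set of $\chi\in H^1(G;\bF_2)$ such that $\lambda(\chi\chi'\chi'')=0$ for all $\chi',\chi''\in H^1(G;\bF_2)$.

\begin{theorem}\label{cubicthm}
Let $k$ be a number field with $d=d_k\ge1$ and $u=u_k$.
Suppose that the cup products of classes of degree 1 span a subspace of dimension at most $n$ in $H^2(G_k;\bF_2)$.
\begin{enumerate}
\item[(a)] If $G_k$ is finite and the radical of $\tr$ is zero, then
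\[
1-dt+nt^2+(d+u-n-1)t^3>0\qquad\text{for all } 0<t<1 .
\]
\item[(b)] A nonzero element of the radical defines an unramified quadratic extension $k'/k$ with $d_{k'}\ge 2d-u-1$.
\end{enumerate}
\end{theorem}

Without the summand $-t^3$, the inequality in (a) is Vinberg's.
A correction of the same shape occurs for potential algebras in the work of Iyudu and Smoktunowicz \cite{IS}, and Poincar\'e duality plays a similar role for 3-manifold groups in that of Shalen and Wagreich \cite{SW}.
Cup products on $\Spec\calO_k$ were applied to 2-class towers by Maire \cite{Maire17}, and deep relations are studied by Hajir, Maire and Ramakrishna \cite{HMR}.
The passage to auxiliary fields inside the tower goes back to Martinet \cite{Martinet}. Our last auxiliary field is not Galois over $\bQ$, a possibility raised by Wang \cite{Wang}.

In Section \ref{s2}, we recall duality on the completed site and prove Theorem \ref{cubicthm}.
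In Section \ref{s3}, we compute cup products for a quadratic extension from its ramified places, with real and finite places on the same footing.
In Section \ref{s4}, we prove Theorems \ref{realthm} and \ref{mainthm}.

\section{The completed \'etale site and the cubic term}\label{s2}
In this section, we extract from Zink's duality theorem the properties of the trace that we need, and then prove an inequality for finite 2-groups.

Cohomology has coefficients in $\bF_2$ unless others are indicated.
For a subspace $U$ of $H^1$, we write $U^2\subset H^2$ for the span of the products of two elements of $U$.
If $\Gamma$ is a profinite group and $\Gamma'$ is the kernel of a nonzero $\chi\in H^1(\Gamma)$, there is an exact sequence
\begin{equation}\label{gysin}
\cdots\to H^i(\Gamma)\xrightarrow{\rm res}H^i(\Gamma')\xrightarrow{\rm cor}H^i(\Gamma)\xrightarrow{\ \chi\ }H^{i+1}(\Gamma)\to\cdots .
\end{equation}
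In particular,
\begin{equation}\label{rank}
\dim H^1(\Gamma')=\dim H^1(\Gamma)-1+\dim\ker\bigl(\chi\colon H^1(\Gamma)\to H^2(\Gamma)\bigr).
\end{equation}
We also use freely that $k'^{\,\infty}=k^\infty$ for a finite extension $k'$ of $k$ inside $k^\infty$.

\subsection{Duality on Zink's completed site}
Let $X=\Spec\calO_k$.
The completed site $\ov X$ consists of \'etale $X$-schemes together with a set of their real points, and its coverings must be surjective on these sets as well; see \cite{Zink} or \cite[\S3]{Cho}.
A sheaf supported at the real points has no higher cohomology.
A quadratic extension of $k$ gives a double cover of $\ov X$ exactly when it is unramified at all places.

A sheaf $M$ on $X$ has a modification $\widehat M$ on $\ov X$, whose stalk at a real point is the group of coinvariants of complex conjugation.
We use the duality theorem in the following range: if $M$ is constructible and $i\ge2$, then $H^i(\ov X;\widehat M)$ is finite and dual to $\Ext_X^{3-i}(M,\bG_m)$ (\cite[3.2.1]{Zink}, \cite[II.3.1]{Milne}).

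The norm map from $\widehat{\bF}_2$ to the constant sheaf has kernel and cokernel supported at the real points, so it is an isomorphism on cohomology in degrees $i\ge2$.
Moreover, $\Hom_X(\bZ/2,\bG_m)=\{\pm1\}$, and $\Ext^1_X(\bZ/2,\bG_m)$ is an extension of $\Cl(k)[2]$ by $\calO_k^\times/\calO_k^{\times2}$.
Hence
\begin{equation}\label{dims}
\dim H^2(\ov X)=d_k+u_k,\qquad H^3(\ov X)\cong\bF_2,\qquad H^4(\ov X)=0 .
\end{equation}
The Hochschild-Serre spectral sequence for $k^\infty/k$ gives a ring map $H^*(G_k)\to H^*(\ov X)$.
It is bijective in degree 1 and injective in degree 2, since $k^\infty$ has no unramified quadratic extension.
This recovers Shafarevich's bound
\begin{equation}\label{shaf}
\dim H^2(G_k)\le d_k+u_k .
\end{equation}
We define $\tr$ to be the same map in degree 3.

\begin{lemma}\label{onto}
For every nonzero $\chi\in H^1(\ov X)$, multiplication by $\chi$ maps $H^2(\ov X)$ onto $H^3(\ov X)$.
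\end{lemma}
\begin{proof}
The double cover $\ov X'$ defined by $\chi$ is the completed site of a quadratic extension of $k$.
As in (\ref{gysin}), there is an exact sequence
\[
H^2(\ov X)\xrightarrow{\ \chi\ }H^3(\ov X)\xrightarrow{\rm res}H^3(\ov X')\xrightarrow{\rm cor}H^3(\ov X)\to H^4(\ov X).
\]
By (\ref{dims}), the corestriction is a surjection between groups of order 2.
It is therefore injective, and the restriction is zero.
\end{proof}

\subsection{An inequality for finite 2-groups}
Part (a) below is a case of the weighted Golod-Shafarevich inequality \cite{Vinberg,Ershov}.
We include the proof because part (b) continues it.

\begin{proposition}\label{groupineq}
Let $G$ be a nontrivial finite 2-group with $\dim H^1(G)=d$ and $\dim H^2(G)\le r$.
Let $U\subset H^1(G)$ be a subspace of codimension $e$ with $\dim U^2\le n$, and let $0<t<1$.
\begin{enumerate}
\item[(a)] We have $1-(d-e)t+(n-e)t^2+(r-n)t^3>0$.
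\item[(b)] If $e=0$ and some linear form $\lambda$ on $H^3(G)$ has zero radical, then $1-dt+nt^2+(r-n-1)t^3>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both polynomials increase with $r$ and with $n$, so we may assume that $r=\dim H^2(G)$ and $n=\dim U^2$.
Let $R=\bF_2[G]$, let $I$ be its augmentation ideal, and let $P_\bullet$ be a minimal free resolution of $\bF_2$ by left $R$-modules.
Then $H^i(G)=\Hom_R(P_i,\bF_2)$, and $H^1(G)$ is dual to $I/I^2$.
Multiplication by $\chi\in H^1(G)$ is the connecting map of the corresponding self-extension of $\bF_2$.
Thus, if $z\in P_{i+1}$ and $\partial z=\sum_j s_jz_j$ with $s_j\in I$, then
\begin{equation}\label{linear}
(\chi\omega)(z)=\sum_j\chi(s_j)\,\omega(z_j)\qquad\text{for }\omega\in H^i(G).
\end{equation}

(a) Choose generators $g_1,\dots,g_d$ of $G$ such that $U$ is the annihilator of the last $e$.
Give $g_i-1$ weight $w_i=1$ for $i\le d-e$ and weight $w_i=2$ otherwise.
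Let $R_m$ be the span of the products of the $g_i-1$ of total weight at least $m$, so that $R_m=R$ for $m\le0$ and $R_1=I$.
Take a basis $e_i$ of $P_1$ with $\partial e_i=g_i-1$.
Take a basis $f_1,\dots,f_r$ of $P_2$ such that $U^2$ vanishes on $f_j$ for $j>n$.
Put $v_j=2$ for $j\le n$ and $v_j=3$ otherwise, and define
\[
F_mP_1=\bigoplus_iR_{m-w_i}e_i,\qquad F_mP_2=\bigoplus_jR_{m-v_j}f_j .
\]
Write $\partial f_j=\sum_i a_{ji}e_i$ with $a_{ji}\in I$.
If $j>n$ and $i\le d-e$, then (\ref{linear}) shows that $U$ annihilates $a_{ji}$, so $a_{ji}\in R_2$.
It follows that $\partial F_mP_2\subset F_mP_1$.
For $m\ge1$ we also have $\partial F_mP_1=R_m$, and so
\[
P_2/F_mP_2\to P_1/F_mP_1\to I/R_m\to0
\]
is exact.
Let $\kappa_m$ be the dimension of the kernel of the first map, and put $c_m=\dim R/R_m$.
Then
\begin{equation}\label{count}
c_m-\sum_ic_{m-w_i}+\sum_jc_{m-v_j}=1+\kappa_m\qquad(m\ge1).
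\end{equation}
The series $C(t)=\sum_{m\ge1}c_mt^m$ converges and is positive.
By (\ref{count}), its product with the polynomial in (a) is positive.

(b) Now $R_m=I^m$.
Choose $z\in P_3$ such that $\lambda$ is evaluation at $z$, and write $\partial z=\sum_j s_jf_j$ with $s_j\in I$.
By (\ref{linear}), a class $\chi$ that annihilates $s_1,\dots,s_n$ lies in the radical.
Hence these elements span $I/I^2$, and they generate $I$ as a right ideal.
The map
\[
\sigma_m\colon R/I^{m-3}\to P_2/F_mP_2,\qquad a\mapsto a\,\partial z,
\]
takes values in the kernel counted by $\kappa_m$.
If $\sigma_m(a)=0$, then $as_j\in I^{m-2}$ for $j\le n$, and so $aI\subset I^{m-2}$.

Let $N$ be maximal with $I^N\ne0$.
By Jennings' theorem, $I^N$ has dimension 1, and the annihilator of $I^l$ is $I^{N+1-l}$ for $0\le l\le N+1$ (\cite{Jennings}, \cite[\S3.14]{Benson}).
If $3\le m\le N+3$, then $aI\subset I^{m-2}$ gives $aI^{N+4-m}=0$, whence $a\in I^{m-3}$.
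If $m>N+3$, it gives $a\in I^N$.
Therefore $\kappa_m\ge c_{m-3}$ for $m\le N+3$, and $\kappa_m\ge c_{m-3}-1$ for all $m$.
Subtracting $c_{m-3}$ from both sides of (\ref{count}) leaves a right side that is always nonnegative and is positive for $m=1$.
Thus the product of $C(t)$ with the polynomial in (b) is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubicthm}]
Part (a) follows from Proposition \ref{groupineq}(b) and (\ref{shaf}).
For (b), Lemma \ref{onto} and (\ref{dims}) show that the orthogonal complement of $H^1(\ov X)$ in $H^2(\ov X)$ has dimension $u$.
If $\chi$ is in the radical, then $\chi H^1(G_k)$ embeds in this complement.
So multiplication by $\chi$ has a kernel of dimension at least $d-u$ on $H^1(G_k)$, and (\ref{rank}) applies.
\end{proof}

\begin{corollary}\label{boundary}
Suppose that $(u_k,d_k)$ is $(1,4)$ or $(2,5)$, and that $\dim H^1(G_k)^2<d_k+u_k$.
Then $G_k$ is infinite.
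\end{corollary}
\begin{proof}
With $n=d_k+u_k-1$, the polynomial in Theorem \ref{cubicthm}(a) is $1-4t+4t^2$ or $1-5t+6t^2$, and it vanishes at $t=1/2$.
This proves the claim if the radical is zero.
Otherwise Theorem \ref{cubicthm}(b) gives a field $k'$ with $u_{k'}=2$ and $d_{k'}\ge6$, or with $u_{k'}=4$ and $d_{k'}\ge7$, and Theorem \ref{classical} applies.
\end{proof}

\section{Cup products in a quadratic extension}\label{s3}
In this section, $K$ is a quadratic field of discriminant $\Delta$, and $F\subset K^\infty$ is a number field not containing $K$.
Put
\[
E=KF,\qquad \Gamma_F=\Gal(K^\infty/F),\qquad A_F=H^1(\Gamma_F).
\]
We regard $A_F$ as a subgroup of $F^\times/F^{\times2}$ and write $\delta\in A_F$ for the class of $\Delta$, whose kernel is $G_E$.
Let $S_F$ be the set of places of $F$, finite or real, that ramify in $E$.
The counting arguments below are of the kind used by Shafarevich and Koch \cite[Ch.~11]{Koch}.

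\subsection{The local groups}
For a place $w$ of $F$, let $D_w$ be the Galois group over $F_w$ of the maximal unramified 2-extension of $F_w(\sqrt\Delta)$.
It maps onto a decomposition group in $\Gamma_F$.
A Galois 2-extension of $F$ lies in $K^\infty$ if and only if its local Galois groups are all quotients of the $D_w$ in the natural way.

If $w\notin S_F$, then $D_w$ is $\bZ_2$ or trivial, so $H^2(D_w)=0$.
If $w\in S_F$ is finite, then $D_w=\langle x_w\rangle\times\langle y_w\rangle\cong\bZ/2\times\bZ_2$, where $x_w$ generates inertia and $y_w$ is the Frobenius fixing $\sqrt\Delta$.
In terms of the dual classes $\xi$ and $\nu$,
\[
H^*(D_w)=\bF_2[\xi,\nu]/(\nu^2),
\]
and $\delta$ restricts to $\xi$.
If $w\in S_F$ is real, the same description holds with $y_w$ and $\nu$ omitted.

Write $(a,b)_w\in\bF_2$ for the additive Hilbert symbol, and let $\inv_w\colon H^2(D_w)\to\bF_2$ be the invariant of the associated Brauer class.
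Then $\inv_w(\xi^2)=(-1,\Delta)_w$, and $\inv_w(\xi\nu)$ is the parity of the valuation of $\Delta$ at $w$.
In particular, $\inv_w(\xi\nu)=1$ at the places of $S_F$ of odd residue characteristic, which we call odd.
The reciprocity law reads
\begin{equation}\label{recip}
\sum_{w\in S_F}\inv_w(\omega_w)=0\qquad\text{for }\omega\in H^2(\Gamma_F).
\end{equation}

Let $V_F\subset F^\times/F^{\times2}$ consist of the classes with even valuation at every finite place.
It has dimension $d_F+u_F$.
Put
\[
B_F=\{a\in V_F : (a,\Delta)_w=0\text{ for all }w\in S_F\}.
\]

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] A vector $(\alpha_w)\in\bF_2^{S_F}$ has the form $(\phz(x_w))$ with $\phz\in A_F$ if and only if $\sum_w\alpha_w(a,\Delta)_w=0$ for all $a\in V_F$.
Moreover,
\[
\dim A_F=|S_F|-u_F+\dim B_F .
\]
\item[(b)] The kernel of $H^2(\Gamma_F)\to\bigoplus_{w\in S_F}H^2(D_w)$ has dimension at most $\dim B_F$.
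\end{enumerate}
\end{lemma}
\begin{proof}
By class field theory, $F^\times/F^{\times2}$ is its own orthogonal complement in the id\`eles modulo squares.
Suppose that subgroups $L_w\subset F_w^\times/F_w^{\times2}$ are given, almost all equal to the unramified subgroup.
Then the cokernel of
\[
F^\times/F^{\times2}\to\bigoplus_w\,(F_w^\times/F_w^{\times2})/L_w
\]
is dual to the group of global classes orthogonal to every $L_w$.
This group is $V_F$ if each $L_w$ is the unramified subgroup (trivial for Archimedean $w$), and it is $B_F$ if $L_w=H^1(D_w)$.

For (a), apply the first case to the local classes $\Delta^{\alpha_w}$.
The admissible vectors form a space of dimension $|S_F|-\dim V_F+\dim B_F$, and the everywhere unramified classes contribute a further $d_F$ to $\dim A_F$.

For (b), represent a class in the kernel by a cocycle $\omega$.
For every place $w$ we have $\omega=d\beta_w$ on $D_w$.
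By the Hasse principle for the Brauer group, $\omega=d\beta$ on the absolute Galois group of $F$.
The differences $\beta-\beta_w$ are local quadratic characters, almost all unramified.
Their class in the cokernel for $L_w=H^1(D_w)$ is independent of the choices and is linear in the class of $\omega$.
If it is zero, we can change $\beta$ by a global character so that its restriction at each $w$ factors through $D_w$.
Now $\beta$ defines a homomorphism from the absolute Galois group to the central extension of $\Gamma_F$ given by $\omega$.
This homomorphism factors locally through each $D_w$, hence through $\Gamma_F$, and so the extension splits.
\end{proof}

By (\ref{rank}) and Lemma \ref{local}(a),
\begin{equation}\label{genus}
d_E\ \ge\ \dim A_F-1\ =\ |S_F|-u_F-1+\dim B_F .
\end{equation}
Suppose that $d_E=\dim A_F-1$.
Then $A_F\to H^1(G_E)$ is onto, and multiplication by $\delta$ is injective on $A_F$.
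If a subspace $\widetilde U\subset A_F$ contains $\delta$ and has image $U$ in $H^1(G_E)$, then $\delta\widetilde U$ restricts to zero, and therefore
\begin{equation}\label{descend}
\dim U^2\le\dim\widetilde U^2-\dim\widetilde U .
\end{equation}

\subsection{Construction of a trace from local terms}
In one case we need to compute a radical explicitly, and for this we build a trace out of the places in $S_F$.
At each of them, multiplication by $\xi$ is an isomorphism $H^2(D_w)\to H^3(D_w)$.
Define
\begin{equation}\label{localtrace}
\lambda_F\colon H^3(\Gamma_F)\to\bF_2,\qquad \lambda_F(\theta)=\sum_{w\in S_F}\inv_w(\theta_w/\xi).
\end{equation}
By (\ref{recip}), $\lambda_F$ vanishes on $\delta H^2(\Gamma_F)$, which by (\ref{gysin}) is the kernel of restriction to $G_E$.
Hence $\lambda_F$ is the composite of this restriction with some linear form on $H^3(G_E)$.
Proposition \ref{groupineq}(b) accepts any linear form, so no comparison with $\tr$ is needed.

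If $\phz\in A_F$ and $\omega\in H^2(\Gamma_F)$ have localizations $\phz_w=\alpha_w\xi+\beta_w\nu$ and $\omega_w=s_w\xi^2+r_w\xi\nu$, then
\begin{equation}\label{formula}
\lambda_F(\phz\omega)=\sum_{w\in S_F}\bigl(\alpha_w\inv_w(\omega_w)+\beta_ws_w\inv_w(\xi\nu)\bigr).
\end{equation}

\section{Infinite towers of quadratic fields}\label{s4}
In this section, we first treat discriminants with few negative factors.
We then prove that the towers in one family of imaginary fields are infinite, and reduce Theorem \ref{mainthm} to that family.

\subsection{Few negative prime discriminants}
The following statement contains Theorem \ref{realthm}, because Theorem \ref{classical} covers $d_K\ge6$.
Its imaginary case is Mouhib's theorem \cite{Mouhib}, which we obtain by the same argument.

\begin{proposition}\label{fewneg}
Suppose that $\Delta$ has at most two negative prime discriminants among its factors.
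If $K$ is real with $d_K=5$, or imaginary with $d_K=4$, then $G_K$ is infinite.
\end{proposition}
\begin{proof}
Take $F=\bQ$, so that $V_F=\{\pm1\}$.
For a prime $p\mid\Delta$, we have $(-1,\Delta)_p=1$ exactly when its prime discriminant is negative.
Thus the set $S^-$ of $w\in S_F$ with $(-1,\Delta)_w=1$ has zero or two elements, and $\dim B_F$ is 1 or 0 accordingly.
Genus theory and Lemma \ref{local}(a) give the following values, where $h=\dim\bigoplus_{w\in S_F}H^2(D_w)$.
\[
\begin{array}{l|ccccc}
 & \text{primes dividing }\Delta & |S^-| & \dim B_F & \dim A_F & h\\ \hline
\text{real, no negative factor} & 6&0&1&6&12\\
\text{real, two negative factors} & 7&2&0&6&14\\
\text{imaginary, one negative factor} & 5&2&0&5&11
\end{array}
\]
The localizations of $A_F^2$ satisfy (\ref{recip}), which involves the coefficient of $\xi\nu$ at an odd prime.
If $S^-=\{w,w'\}$, then $\phz(x_w)=\phz(x_{w'})$ for all $\phz\in A_F$ by Lemma \ref{local}(a).
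The coefficients of $\xi^2$ at $w$ and $w'$ then agree on $A_F^2$, and this is a second, independent condition.
By Lemma \ref{local}(b), $\dim A_F^2$ is at most $12$, $12$ and $9$ in the three cases.
Since $d_K=\dim A_F-1$, the inequality (\ref{descend}) bounds $\dim H^1(G_K)^2$ by $6$, $6$ and $4$.
Now apply Corollary \ref{boundary}.
\end{proof}

\subsection{The remaining family}

\begin{proposition}\label{family}
Let $p_1,p_2\equiv3\pmod4$ and $q,q'\equiv5\pmod 8$ be distinct primes such that $q$ and $q'$ are nonresidues modulo both $p_1$ and $p_2$.
Then $K=\bQ(\sqrt{-p_1p_2qq'})$ has an infinite 2-class field tower.
\end{proposition}

An example of 4-rank at least 2 is $\bQ(\sqrt{-7\cdot67\cdot5\cdot13})$.

\begin{proof}
Suppose that $G_K$ is finite.
Let $F=\bQ(\sqrt{qq'})$, and denote its conjugation by a bar.
The places $2$, $p_1$, $p_2$ and $\infty$ split in $F$, and
\[
S_F=\{\ft,\fp_1,\fp_2,\infty,\ \ov\ft,\ov\fp_1,\ov\fp_2,\ov\infty\},
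\]
where $\ft$ lies over 2.
Theorem \ref{classical} gives $d_E\le5$.
By (\ref{genus}), we conclude that $B_F=0$, $\dim A_F=6$ and $d_E=5$.

\medskip\noindent\emph{Step 1: the characters of $\Gamma_F$.}
We have $d_F=1$, and the nontrivial unramified class is $q$.
It is a nonsquare at all six finite places of $S_F$.
Write $qq'=a^2+b^2$ with $a$ odd, and put $\eta=b+\sqrt{qq'}$.
Then $\eta\ov\eta=-a^2$, and $\eta$ and $\ov\eta$ are coprime because $\gcd(a,2b)=1$.
Hence $\eta\in V_F$, and $-1,q,\eta$ is a basis of $V_F$.
At the two dyadic places, $H^1(D_w)$ is the group $\langle-1,5\rangle$ of all classes of even valuation.
Therefore $V_F\subset A_F$.

Since $(-1,\Delta)_w=1$ for every $w\in S_F$, the symbol $(\eta,\Delta)_w$ vanishes at exactly one place of each conjugate pair.
Let $\ft$ be the dyadic place where it vanishes.
The class of $\eta$ at $\ft$ is then $1$ or $5$, and after replacing $\eta$ by $q\eta$ if necessary, it is $1$.
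Having done so, label the other places so that $(\eta,\Delta)_w=0$ at the unbarred ones.
Then $\eta$ is a square at the four unbarred places and has the class of $-1$ at the four barred places.
The reverse holds for $\ov\eta$.

Apply Lemma \ref{local}(a) to the basis $q,\eta,\ov\eta$ of $V_F$.
The only constraints on the ramification of $\phz\in A_F$ are
\begin{equation}\label{code}
\begin{split}
\phz(x_{\fp_1})+\phz(x_{\fp_2})&=\phz(x_{\ov\fp_1})+\phz(x_{\ov\fp_2})\\
&=\phz(x_{\ft})+\phz(x_{\infty})=\phz(x_{\ov\ft})+\phz(x_{\ov\infty}).
\end{split}
\end{equation}
Let $\widetilde U\subset A_F$ be the hyperplane on which this common value is zero.
It contains $\delta$ and is stable under conjugation.
The class $\eta$ is ramified exactly at $\ov\ft$ and $\ov\infty$.
By (\ref{code}), there is a class $\pi\in A_F$ ramified exactly at $\fp_1$ and $\fp_2$.
Multiplying it by $q$ if necessary, we may assume that $\pi$ is a square at $\ov\ft$.
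Then $q,\eta,\ov\eta,\pi,\ov\pi$ is a basis of $\widetilde U$.

\medskip\noindent\emph{Step 2: $\pi$ is a square at exactly one of $\ov\fp_1$ and $\ov\fp_2$.}
Suppose not.
Then each of $q,\eta,\ov\eta,\pi$ is unramified at these two places and has the same Frobenius value at both.
Together with $\delta$, these classes span $\widetilde U$.
So the localizations of $\widetilde U$ at $\ov\fp_1$ and $\ov\fp_2$ agree in the coordinates $\xi,\nu$.
By conjugation, the same is true at $\fp_1$ and $\fp_2$.
By (\ref{code}), the real localizations of $\widetilde U$ are determined by the dyadic ones.

Since $B_F=0$, Lemma \ref{local}(b) now embeds $\widetilde U^2$ in the sum of the groups $H^2(D_w)$ for $w=\ft,\ov\ft,\fp_1,\ov\fp_1$.
This sum has dimension 8.
By (\ref{descend}), the image $U$ of $\widetilde U$ is a hyperplane in $H^1(G_E)$ with $\dim U^2\le3$.
Proposition \ref{groupineq}(a), with $(d,e,n,r)=(5,1,3,7)$, says that $1-4t+2t^2+4t^3>0$ on $(0,1)$.
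This is false at $t=1/2$.

After exchanging $p_1$ and $p_2$ if necessary, we may thus assume that $\pi$ is a square at $\ov\fp_1$.

\medskip\noindent\emph{Step 3: passage to a quartic field.}
Let $F'=F(\sqrt\eta)$ and $E'=KF'$, so that $u_{F'}=3$ and $u_{E'}=4$.
The set $S_{F'}$ consists of two places over each of $\ft,\fp_1,\fp_2,\infty$ and one place over each of $\ov\fp_1,\ov\fp_2$.
Theorem \ref{classical} gives $d_{E'}\le6$.
Since $|S_{F'}|=10$, it follows from (\ref{genus}) that $B_{F'}=0$, $\dim A_{F'}=7$ and $d_{E'}=6$.

Let $\phz\in A_{F'}$, and let $N\phz\in A_F$ be its norm, which is its corestriction.
By (\ref{gysin}), the cup product of $\eta$ and $N\phz$ is zero.
At $\ov\fp_1$ and $\ov\fp_2$, the class $\eta$ localizes to $\nu$, so $N\phz$ is unramified there.
At $\ov\ft$ and $\ov\infty$, it localizes to $\xi$ or $\xi+\nu$, which are not zero divisors, so $N\phz$ is a square there.
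From Step 1 we obtain
\begin{equation}\label{norm}
N\phz\in\langle\ov\eta,\pi\rangle .
\end{equation}
In particular, $N\phz$ is a square at $\ov\fp_1$.

Let $w_0$ be the place of $F'$ over $\ov\fp_1$.
In an unramified quadratic extension of $\bQ_{p_1}$, the norm of a nonsquare unit is a nonsquare.
So every $\phz\in A_{F'}$ that is unramified at $w_0$ is a square there.
As $\delta(y_{w_0})=0$, this shows that $\phz(y_{w_0})=0$ for all $\phz\in A_{F'}$.

The space $\bigoplus_{w\in S_{F'}}H^2(D_w)$ has dimension 18.
In the notation of (\ref{formula}), let $W$ be its subspace defined by the two independent conditions
\begin{equation}\label{W}
\sum_w\inv_w(\omega_w)=0,\qquad r_{w_0}=0 .
\end{equation}
We have shown that localization embeds $A_{F'}^2$ in $W$.
By (\ref{descend}), $\dim H^1(G_{E'})^2\le 16-7=9$.
If the embedding is not onto, this dimension is at most 8.
Proposition \ref{groupineq}(a), with $(d,e,n,r)=(6,0,8,10)$, then gives $1-6t+8t^2+2t^3>0$, which is false at $t=1/3$.
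Hence $A_{F'}^2\cong W$.

\medskip\noindent\emph{Step 4: the radical is zero.}
Suppose that $\phz\in A_{F'}$ satisfies $\lambda_{F'}(\phz\omega)=0$ for all $\omega\in A_{F'}^2$.
We show that $\phz$ is trivial or equal to $\delta$.
The right side of (\ref{formula}) is a linear form in $(\omega_w)$ that vanishes on $W$, so it is a combination of the two forms in (\ref{W}).
Changing $\phz$ by $\delta$ adds the first of them.
We may therefore assume that it is a multiple of $r_{w_0}$.

At an odd place $w\ne w_0$, the coefficient of $r_w$ gives $\alpha_w=0$, and the coefficient of $s_w$ then gives $\beta_w=0$.
At a real or dyadic place of $S_{F'}$, we have $\inv_w(\xi^2)=1$ and there is no contribution from $\xi\nu$, so the coefficient of $s_w$ gives $\alpha_w=0$.
Thus $\phz$ is unramified away from $w_0$, and it is a square at the places over $\fp_1$.

It follows that $N\phz$ is unramified at $\ft$ and $\fp_1$, so it is trivial by (\ref{norm}).
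By (\ref{gysin}), $\phz$ is the restriction of some $\psi\in A_F$.
This class is unramified at the unbarred places and at $\ov\fp_2$.
By (\ref{code}), it lies in $\widetilde U$ and is also unramified at $\ov\fp_1$, so $\psi\in\langle q,\eta\rangle$.
Hence $\phz\in\langle q\rangle$.
Since $q$ is a nonsquare at the places over $\fp_1$, the class $\phz$ is trivial.

The map $A_{F'}\to H^1(G_{E'})$ is onto with kernel $\langle\delta\rangle$, so (\ref{localtrace}) yields a linear form on $H^3(G_{E'})$ with zero radical.
Proposition \ref{groupineq}(b), with $(d,n,r)=(6,9,10)$, gives $(1-3t)^2>0$ on $(0,1)$.
This is false at $t=1/3$, and so $G_K$ is infinite.
\end{proof}

\subsection{Proof of the main theorem}
Call a factorization $\Delta=\Delta_1\Delta_2$ into coprime discriminants \emph{split} if every prime dividing one factor splits in the quadratic field of the other.
By the theorem of R\'edei and Reichardt \cite{RR}, the unordered split factorizations of a negative discriminant, including the trivial one, form a group under multiplication modulo squares.
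Its dimension over $\bF_2$ is the 4-rank of the class group.
The reduction that follows uses the methods of \cite{Martinet,Hajir,Ben02}, and we give it in full.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $G_K$ is finite.
Then $d_K=4$ by Theorem \ref{classical}, so $\Delta=p_1^*\cdots p_5^*$ is a product of five prime discriminants.
All the square roots $\sqrt{p_i^*}$ lie in $K^\infty$.
For $i\ne j$, let $\ell_{ij}\in\bF_2$ be $0$ if $p_i$ splits in $\bQ(\sqrt{p_j^*})$ and $1$ otherwise.
If neither $p_i^*$ nor $p_j^*$ is $-4$, then $\ell_{ij}\ne\ell_{ji}$ exactly when both are negative.
If $p_j^*=-4$, then $\ell_{ij}=1$ exactly when $p_i^*<0$.

By (\ref{genus}) and Theorem \ref{classical}, a field $F$ as in Section \ref{s3} satisfies
\begin{equation}\label{limits}
|S_F|-u_F\le6\ \text{ if }[F:\bQ]=2,\qquad |S_F|-u_F\le7\ \text{ if }[F:\bQ]=4 .
\end{equation}
If some $p_i^*$ were a factor of a split factorization, then $F=\bQ(\sqrt{p_i^*})$ would have eight finite places in $S_F$, and also its real places if there are any.
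This contradicts (\ref{limits}).
So each nontrivial split factorization has a factor made of exactly two prime discriminants.
Two such pairs cannot be disjoint, because the product of the two factorizations would isolate the fifth.
As the 4-rank is at least 2, we may number the primes so that $p_1^*p_2^*$, $p_1^*p_3^*$ and $p_2^*p_3^*$ are all factors of split factorizations.
For each $i$, the value $\ell_{ij}$ is then the same for all $j\in\{1,2,3\}$ other than $i$.
Call this value $\mu_i$.

If $p_1^*,p_2^*,p_3^*$ have the same sign, then $F=\bQ(\sqrt{p_1^*p_2^*},\sqrt{p_1^*p_3^*})$ is totally real, and $p_4$ and $p_5$ split completely in it.
Then $|S_F|\ge12$, contradicting (\ref{limits}).

Suppose next that $p_1^*,p_2^*<0<p_3^*$.
If neither negative factor is $-4$, reciprocity gives both $\mu_1=\mu_3=\mu_2$ and $\mu_1\ne\mu_2$.
If $p_1^*=-4$, it gives $\mu_2=1$, $\mu_3=0$ and $\mu_2=\mu_3$.
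Both cases are impossible.

We may therefore assume that $p_1^*,p_2^*>0>p_3^*$.
Since $\Delta<0$, the factors $p_4^*$ and $p_5^*$ have the same sign, and by Proposition \ref{fewneg} they are negative.
In the totally real field $F=\bQ(\sqrt{p_1^*},\sqrt{p_2^*})$, each of $p_3,p_4,p_5$ has at least two places above it.
If one of them splits completely, then $|S_F|\ge12$, again contradicting (\ref{limits}).
Hence $\mu_3=\mu_4=\mu_5=1$.

Finally, $p_1$ splits in $\bQ(\sqrt{p_3^*p_4^*p_5^*})$, so $\ell_{13}+\ell_{14}+\ell_{15}=0$.
If $-4$ were not among the factors, reciprocity would make this sum $\mu_3+\mu_4+\mu_5=1$.
So one of $p_3^*,p_4^*,p_5^*$ is $-4$.
The equalities $\mu_3=\mu_4=\mu_5=1$ now say that $p_1$ and $p_2$ are congruent to 5 modulo 8, and that they are nonresidues modulo the two odd primes among $p_3,p_4,p_5$.
Thus $K$ belongs to the family of Proposition \ref{family}, and $G_K$ is infinite.
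This contradiction proves the theorem.
\end{proof}

\end{document}
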